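# Tunnelling ionization of charged deep centres in high-frequency electric fields

Claude

*Autonomous unpublished manuscript*

**Abstract**

The multiphonon emission of carriers from a deep centre with a Coulomb tail is calculated for an alternating electric field of arbitrary frequency and ellipticity. The coupling of the deep level to the band is treated by the golden rule, while the radiation field and the Coulomb potential are kept to all orders. The emission rate is obtained with its pre-exponential factor, with a relative error that vanishes in the semiclassical limit. The result covers both signs of the charge and the crossover from phonon-assisted to direct tunnelling.

An attractive centre is shown to have a sharp critical charge. Below it, the Coulomb tail multiplies the rate by an explicit power of the field. Above it, the exponent of phonon-assisted tunnelling itself changes, and the new exponent is determined. The critical charge follows from a one-dimensional minimization and depends strongly on frequency and polarization.

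## 1. Introduction

A carrier leaving a deep centre in an electric field takes part of the required energy from the lattice and tunnels through the remaining barrier. For static fields this process was described by Makram-Ebeid and Lannoo [1] and by Karpus and Perel [2]. The theory for terahertz fields was developed in [3] and reviewed by Ganichev, Yassievich and Prettl [4]. Its central result, for a neutral centre and linear polarization, is

$$e(E)\propto\exp\frac{e^2E^2(\tau_2^*)^3}{3m\hbar},\qquad (\tau_2^*)^3=\frac{3}{4\omega^3}(\sinh2\omega\tau_2-2\omega\tau_2),\tag{1}$$

where $\tau_2$ is the defect tunnelling time. Elliptical polarization [3, 4] and magnetic fields [5] have been included with the same exponential accuracy.

Many deep centres are charged after emission. The charge correction in [4], equation (70) there, is a static one of first order in the action, and the Coulomb field is named in [4] as an ingredient still missing from the high-frequency theory. Recent work has refined the lattice part of the emission rate [6], but we know of no solution of this problem.

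Here we solve it for a local coupling between the deep level and the band. For phonon-assisted tunnelling in a linearly polarized field the result is

$$\frac{e(E)}{e_0}\simeq \mathrm e^{a}I_0(b)\,\Gamma^2(1-\nu)\left(\frac{4e^2E^2\tilde\tau^3}{m\hbar}\right)^{2\nu},\qquad \tilde\tau=\frac{\sinh\omega\tau_2}{\omega},\quad \nu=\pm\frac{\sqrt{2m\,\mathrm{Ryd}^*}}{eE\tilde\tau}.\tag{2}$$

The upper sign refers to attraction, $e_0$ is the zero-field rate without the Coulomb tail, and $I_0$ is the modified Bessel function. The quantities $a$ and $b$ are given in (9), and their sum is the exponent in (1). Equation (2) holds for $\nu$ below a critical value $\nu_c$ and is wrong by an exponentially large factor above it.

The closest earlier results concern atoms. There the Coulomb factor for the Keldysh rate [7] was found by Perelomov and Popov [8] by integrating the potential along the sub-barrier trajectory. It was later extended to very high frequencies [9] and studied for circular polarization [10]. The power of the field in (2) is the counterpart of the factor of [8]. What is added here is a controlled derivation for the thermal problem to all orders in the charge, the complete prefactor at any ellipticity, and the exact boundary of validity together with the exponent beyond it.

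The model is formulated in section 2. Section 3 contains the derivations, first for phonon-assisted tunnelling and then for the transition to direct tunnelling. Limiting cases and the range of validity are discussed in section 4.

## 2. Multiphonon emission in an alternating field

### 2.1. Model

We set $\hbar=m=1$ and $F=eE$. The detached carrier has the Hamiltonian

$$H(t)=-\tfrac12\nabla^2-\frac Zr-\mathbf F(t)\cdot\mathbf r,\qquad \mathbf F(t)=F(\cos\omega t,\ \xi\sin\omega t,\ 0),\tag{3}$$

with ellipticity $0\le\xi\le1$. The constant $Z$ includes the dielectric screening, so that $\mathrm{Ryd}^*=Z^2/2$.

As in [4], the field acts neither on the deep level nor on the lattice. We assume that the level is coupled to the band only at $\mathbf r=0$, and treat this coupling by the golden rule. The emission rate averaged over the period (denoted by a bar) is then

$$e(E)=\int L(\varepsilon)\,\rho(d\varepsilon),\qquad \int \mathrm e^{-i\varepsilon s}\rho(d\varepsilon)=\overline{\langle0|U(t+s,t)|0\rangle},\tag{4}$$

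where $U$ is the propagator of (3). The positive measure $\rho$ is the local density of states at the defect in the presence of the radiation.

The lattice factor $L(\varepsilon)$ is the Fourier transform of the thermal correlation function of the coupling. In the adiabatic picture it is the product of the thermal population and the defect tunnelling probability, summed over vibrational energies. Its logarithmic slope is $-2\tau_2(\varepsilon)$. Phonon-assisted tunnelling in the sense of [4] corresponds to a constant slope, $L\propto\mathrm e^{-2\tau\varepsilon}$ with $\tau=\tau_2$. We treat this case first and remove the restriction in section 3.5.

### 2.2. Ionization probability

For constant slope, the rate is proportional to

$$K(\tau)=\int \mathrm e^{-2\tau\varepsilon}\rho(d\varepsilon)=(4\pi\tau)^{-3/2}\,\bar k,\tag{5}$$

$$k(t)=\Big\langle\exp\Big(\int_{-\tau}^{\tau}\mathbf F(t+is)\cdot\mathbf r(s)\,ds+ZX\Big)\Big\rangle,\qquad X=\int_{-\tau}^{\tau}\frac{ds}{r(s)}.\tag{6}$$

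Thus $e(E)/e_0=\bar k$. The brackets denote the average over Brownian paths with $\mathbf r(\pm\tau)=0$. Each Cartesian component has the covariance $G_0(s,s')$, the Green function of $-d^2/ds^2$ vanishing at $\pm\tau$. Its variance is $\sigma^2(s)=(\tau^2-s^2)/2\tau$.

To obtain (5), replace $|0\rangle$ by a Gaussian packet $\phi$. Then $\rho$ is the spectral measure of the Floquet operator $\mathcal K=-i\partial_t+H(t)$ in the state $\phi$. The function $\psi_\beta(t)=U(t,t+i\beta)\phi$, given by the Feynman–Kac formula, is square integrable and satisfies $\partial_\beta\psi_\beta=-\mathcal K\psi_\beta$. Projecting this equation on bounded spectral intervals gives $\psi_\beta=\mathrm e^{-\beta\mathcal K}\phi$, so that $K(\tau)=\|\psi_\tau\|^2$.

When the packet shrinks to a delta function, this expression tends to (5) for every $\tau>0$, and the spectral measures converge with their Laplace transforms. The averages exist because $X$ has all exponential moments [11].

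## 3. Theory of tunnelling ionization of charged centres

### 3.1. Phonon-assisted tunnelling from a neutral centre

For any symmetric kernel $G$, equation (3) gives

$$\frac12\iint G(s,s')\,\mathbf F(t+is)\cdot\mathbf F(t+is')\,ds\,ds'=a_G+\tfrac12\big(b_G^+\mathrm e^{-2i\omega t}+b_G^-\mathrm e^{2i\omega t}\big),\tag{7}$$

$$a_G=\frac{F^2(1+\xi^2)}4\iint G\cosh\omega(s-s'),\qquad b_G^\pm=\frac{F^2(1-\xi^2)}4\iint G\,\mathrm e^{\pm\omega(s+s')}.\tag{8}$$

We denote the value of (7) at $t=0$ by $\Phi_G$. The period average of the exponential of (7) is $\mathrm e^{a_G}I_0\big(\sqrt{b_G^+b_G^-}\big)$. All these quantities increase with $G\ge0$.

For $Z=0$ the average (6) is Gaussian and equals the exponential of (7) with $G=G_0$. Putting $u=\omega\tau$, we find $a_G=a$ and $b_G^\pm=b$, where

$$a=\frac{F^2\tau(1+\xi^2)}{2\omega^2}\Big(\frac{\sinh^2u}{u^2}-1\Big),\qquad b=\frac{F^2\tau(1-\xi^2)}{2\omega^2}\Big(\frac{\sinh2u}{2u}-\frac{\sinh^2u}{u^2}\Big).\tag{9}$$

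Hence, at every field strength,

$$\bar k=\mathrm e^aI_0(b)\qquad(Z=0).\tag{10}$$

The sum $\Phi(\tau)=a+b$ is the exponent of [3, 4]. By (8) it is a power series in $\tau$ with non-negative coefficients, beginning with $\tau^3$. It is therefore convex, and $3\Phi\le\tau\Phi'$.

At $t=0$ the mean path is the tunnelling trajectory $\bar{\mathbf r}=(x,iy,0)$, with

$$x(s)=\frac F{\omega^2}(\cosh u-\cosh\omega s),\qquad y(s)=\frac{\xi F}{\omega^2}\Big(\frac s\tau\sinh u-\sinh\omega s\Big).\tag{11}$$

Both functions $x\pm y$ are concave and positive inside the interval. Therefore $R(s)=\sqrt{x^2-y^2}$ is real. Its slope at either end has the magnitude $\kappa$, where

$$\kappa^2=\Phi'(\tau)=\frac{F^2}{\omega^2}\Big[\sinh^2u-\xi^2\Big(\cosh u-\frac{\sinh u}u\Big)^2\Big].\tag{12}$$

The optimum electron tunnelling energy is $\varepsilon_m=-\kappa^2/2$.

The semiclassical limit is $N=\kappa^2\tau\to\infty$ at fixed $u$, $\xi$ and $\nu=Z/\kappa$. In this limit the sign $\simeq$ means that the ratio of the two sides tends to one. The letters $c$ and $C$ denote positive constants independent of $N$. With $d=\tau-|s|$,

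$$c\kappa d\le R\le C\kappa d,\qquad R=\kappa d\,[1+O(d/\tau)],\qquad\sigma^2\le d,\qquad F\tau\le C\kappa.\tag{13}$$

### 3.2. The critical charge

At an attractive centre, a path can stay near the origin during a set of times $P$ of total length $|P|$. It then gains $Z^2|P|/2$ in the exponent from the hydrogenic binding energy, but gains less from the field. This competition is of the type known from pinned interfaces [12]. We solve the variational problem here, and show in sections 3.3 and 3.4 that it controls (6).

Let $P$ consist of finitely many closed intervals and points, and let $G_P$ be the Green function vanishing on $P$ as well as at $\pm\tau$. Let $\tilde x,\tilde y$ coincide with $x,y$ on $P$ and at $\pm\tau$, and be linear in the gaps. Integration by parts gives the loss

$$\mathcal D(P)=\Phi-\Phi_{G_P}=\frac12\int_{-\tau}^{\tau}(\dot{\tilde x}^2-\dot{\tilde y}^2)\,ds.\tag{14}$$

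It increases with $P$, because $G_P$ decreases. For $P=[-q,q]$ it equals

$$\mathcal D(q)=\int_0^q(\dot x^2-\dot y^2)\,ds+\frac{R^2(q)}{\tau-q}.\tag{15}$$

We claim that only such intervals compete with the empty set:

$$\max_P\Big[\frac{Z^2}2|P|-\mathcal D(P)\Big]=\max\Big\{0,\ \max_{0\le q\le\tau}\big[Z^2q-\mathcal D(q)\big]\Big\}.\tag{16}$$

The proof has three steps.

(i) Form two symmetric sets by reflecting the left and the right half of $P$. Their mean length is $|P|$. Only a gap $(-p,p')$ containing $s=0$ can make their mean loss differ from $\mathcal D(P)$. Since $x$ is even and $y$ is odd, this gap contributes to $2\mathcal D(P)$ the amount

$$\frac{[x(p')-x(p)]^2-[y(p')+y(p)]^2}{p+p'}\ \ge\ -\frac{y^2(p)}p-\frac{y^2(p')}{p'},$$

by the Cauchy–Schwarz inequality. The right side is the mean contribution for the two reflected sets. Thus $P$ may be taken symmetric.

(ii) Keep the central gap $(-p,p)$, if there is one, and slide all other gaps outwards until they merge. By (8), both sliding and merging can only increase $\Phi_{G_P}$. This leaves $P=[-q,-p]\cup[p,q]$.

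(iii) The dependence on $p$ is now contained in $Z^2(q-p)+\Phi(p)$, which is convex. The maximum therefore lies at $p=0$ or $p=q$. In the second case $|P|=0$ and nothing is gained. This proves (16).

The right side of (16) vanishes precisely for $Z\le Z_c$, where

$$Z_c^2=\min_{0<q\le\tau}\frac{\mathcal D(q)}q,\qquad\nu_c=\frac{Z_c}\kappa.\tag{17}$$

The ratio $\nu_c$ is positive and depends only on $u$ and $\xi$. Choosing $q=\tau$ gives $Z_c^2\le\Phi/\tau\le\kappa^2/3$. Taking $Z=Z_c$ in (16) gives, for every $P$,

$$\mathcal D(P)\ge Z_c^2|P|/2.\tag{18}$$

### 3.3. The Coulomb factor

We now show that for all $-\infty<\nu<\nu_c$

$$\boxed{\ \bar k\simeq \mathrm e^aI_0(b)\,Q,\qquad Q=\Gamma^2(1-\nu)\,\big(2\kappa^2\tau\,\mathrm e^{j}\big)^{2\nu},\qquad j=\int_0^\tau\Big(\frac\kappa{R(s)}-\frac1{\tau-s}\Big)ds.\ }\tag{19}$$

The number $j$ depends only on $u$ and $\xi$. The argument also applies when $u$ and $\nu$ vary with $N$ and converge to values with $\nu<\nu_c$. Thus (19) is locally uniform in these parameters.

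*3.3.1. Distribution of radial paths.* The weight in (6) is complex, but $X$ depends only on $r(s)$. We use a positivity argument of the kind introduced by Ginibre [13]. In cylindrical coordinates,

$$\mathbf F(t)\cdot\mathbf r=\tfrac12Fr_\perp\big[(1+\xi)\cos(\varphi-\omega t)+(1-\xi)\cos(\varphi+\omega t)\big].$$

After the shift $t\to t+is$, this is a combination of the terms $\mathrm e^{\pm i\varphi}\mathrm e^{\pm i\omega t}$ with non-negative coefficients.

For given $r_\perp(s)$ and axial coordinate, the angle $\varphi(s)$ of a Brownian path is a uniformly distributed constant plus a centred Gaussian process. Every product of factors $\mathrm e^{\pm i\varphi(s_i)}$ therefore has a non-negative average. Expanding the field factor in (6), we see that its angular average is a Fourier series in $t$ with non-negative coefficients.

Its value at $t=0$ and its period average thus define, after normalization, two probability distributions $\mathsf P$ and $\bar{\mathsf P}$ of radial paths. Neither depends on $Z$. Their expectations satisfy

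$$k(0)=\mathrm e^{\Phi}\,\mathsf E\,\mathrm e^{ZX},\qquad\bar k=\mathrm e^aI_0(b)\,\bar{\mathsf E}\,\mathrm e^{ZX}.$$

With $W=\kappa X-2\ln(2N\mathrm e^j)$, equation (19) states that $\bar{\mathsf E}\,\mathrm e^{\nu W}\to\Gamma^2(1-\nu)$. We first prove this for $\mathsf E$ and $\nu>0$.

At $t=0$, the vector $\mathbf r(s)$ has a Gaussian weight with the complex mean $\bar{\mathbf r}(s)$. The angular average of $\exp(\bar{\mathbf r}\cdot\mathbf r/\sigma^2)$ depends only on $\bar{\mathbf r}\cdot\bar{\mathbf r}=R^2$. Under $\mathsf P$, therefore,

$$r(s)\ \text{is distributed as}\ |R\,\mathbf n+\sigma\mathbf g|,\tag{20}$$

where $\mathbf n$ is a real unit vector and $\mathbf g$ is a standard normal vector.

*3.3.2. The limiting law.* Separate two end pieces $d<\ell/\kappa^2$ from the rest of the path, with $\ell$ fixed.

In three dimensions (20) gives $\mathsf E\,r^{-2}\le C/R^2$. The Cauchy–Schwarz inequality then gives $\mathsf E|1/r-1/R|\le C\sigma/R^2$. By (13), the middle part of $\kappa X$ differs in the mean by at most $C\ell^{-1/2}$ from

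$$\kappa\int_{d>\ell/\kappa^2}\frac{ds}R=2\ln\frac N\ell+2j+o(1).\tag{21}$$

To find the law of the end pieces, perform the Gaussian integration over the middle part. Relative to two independent Wiener paths, the remaining weight is

$$\exp\Big(\int\dot{\hat{\mathbf r}}\cdot d\mathbf r-\frac12\int\dot{\hat{\mathbf r}}^2ds\Big)$$

times a ratio of free kernels, which is bounded and tends to one. Here $\hat{\mathbf r}$ equals $\bar{\mathbf r}$ on the end pieces and is linear between them.

Measure lengths in units of $1/\kappa$ and times in units of $1/\kappa^2$, and call the rescaled end pieces $\mathbf B_1,\mathbf B_2$. The weight tends to $\prod_i\exp(\mathbf n_i\cdot\mathbf B_i(\ell)-\ell/2)$, with complex vectors obeying $\mathbf n_i\cdot\mathbf n_i=1$. It is dominated by $C\exp(C\max|\mathbf B_i|)$. Averaging over rotations of each piece allows $\mathbf n_i$ to be replaced by a real unit vector. The two radial pieces thus become those of independent Brownian motions with unit drift.

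For one such motion, with drift along the third axis, put $X_\ell=\int_0^\ell ds/|\mathbf B|$ and $w=|\mathbf B|+B_3$. For a function $f(w)$,

$$\Big(\tfrac12\nabla^2+\partial_3+\frac\alpha{|\mathbf B|}\Big)f=\frac{wf''+(1+w)f'+\alpha f}{|\mathbf B|}.$$

This vanishes for the Coulomb function $f={}_1F_1(\alpha;1;-w)$. For imaginary $\alpha$ this function is bounded and behaves as $w^{-\alpha}/\Gamma(1-\alpha)$ at large $w$. Hence $f(w)\,\mathrm e^{\alpha X_\ell}$ is a bounded martingale, with mean $f(0)=1$.

Since $w/2\ell\to1$ almost surely, the mean of $\mathrm e^{\alpha(X_\ell-\ln2\ell)}$ tends to $\Gamma(1-\alpha)$. This is the characteristic function of the Gumbel law.

Add the two ends to (21), and let first $N\to\infty$ and then $\ell\to\infty$. It follows that $W$ converges in distribution to a sum of two independent Gumbel variables. The generating function of this sum is $\Gamma^2(1-\nu)$.

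*3.3.3. Paths returning to the centre.* The generating functions converge as well if $\mathsf E\,\mathrm e^{\nu W}$ stays bounded for every $0<\nu<\nu_c$. We now prove this bound.

Fix a small $\eta>0$, and let $X'$ be the part of $X$ collected while $r<\eta R+1/\kappa$. At all other times we have both $1/r\le\kappa$ and $1/r\le1/R+|r-R|/\eta R^2$. Using (21) with $\ell=1$,

$$W\le C+\frac Y\eta+\kappa X',\qquad Y=\int_{d>1/\kappa^2}\frac{\kappa\sigma}{R^2}\,\frac{|r-R|}\sigma\,ds.\tag{22}$$

The weight $\kappa\sigma/R^2$ has a bounded integral, and by (20) the variable $|r-R|/\sigma$ is dominated in distribution by $|\mathbf g|$. Jensen's inequality shows that each exponential moment of $Y$ is bounded. By Hölder's inequality, it remains to bound $\mathsf E\,\mathrm e^{ZX'}$ for each $0<Z<Z_c$, with $\eta$ chosen sufficiently small.

Expand in $Z$, and condition on the positions at the interaction times $S=\{s_1<\dots<s_l\}$. The field factor then averages to $\exp(\Phi_{G_S}+\int\mathbf F(is)\cdot\tilde{\mathbf r}\,ds)$, where $\tilde{\mathbf r}$ interpolates these positions linearly.

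Let $D_-$ and $D_+$ be the largest values of $d(s_i)$ in the two halves of the interval, taken as zero if a half contains no $s_i$. The restriction in $X'$ and (13) bound the modulus of the last integral by $C+C\eta\kappa^2(D_-+D_+)$. Therefore

$$\mathsf E\,\mathrm e^{ZX'}\le C\sum_lZ^l\int dS\ \mathrm e^{-\mathcal D(S)+C\eta\kappa^2(D_-+D_+)}\Big\langle\prod_i\frac1{r(s_i)}\Big\rangle.\tag{23}$$

The remaining averages are positive and contain no field. If $S$ is restricted to a set $P$, they sum to $\langle\mathrm e^{ZX_P}\rangle$, where $X_P=\int_Pds/r$.

We use two standard properties of the Coulomb semigroup [11], in the form given by scaling. Choose $Z_1$ with $Z<Z_1<Z_c$. Then:

(a) The Wiener average of $\exp(Z\int_0^Tds/r)$ is at most $C\mathrm e^{Z_1^2T/2}$, for all $T$ and all starting points.

(b) The kernel of the semigroup at time $1/\kappa^2$ is at most $C\kappa^3$.

Fix a small $\theta>0$ and divide (23) into two parts. Constants multiplying $\theta$, $\eta$ or the block length $\delta$ introduced below depend only on $u$ and $\xi$.

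In the first part, $D_\pm\le\theta\tau$. Keep in $S$ only the points that define $D_\pm$. Equations (13) and (14) give

$$\mathcal D(S)\ge\tfrac12(1-C\theta)\,\kappa^2(D_-+D_+).$$

Group the terms by the integers $n_\pm=\lceil\kappa^2D_\pm\rceil$. Within a group, $S$ lies in two end intervals, on which the bridge has a bounded density relative to two Wiener paths. By (a) and $Z_1^2<\kappa^2/3$, the group contributes at most

$$C\exp\Big[-(n_-+n_+)\Big(\frac12-\frac16-C\theta-C\eta\Big)\Big].$$

For small $\theta$ and $\eta$ the sum over $n_\pm$ is bounded.

In the second part, some point of $S$ has $d>\theta\tau$. This point alone gives $\mathcal D(S)\ge R^2/2\sigma^2\ge c\theta N$.

Divide the interval into a fixed number of blocks of length $\delta$, and let $P$ be the union of the blocks that meet $S$. On $P$ we have $G_S\le\delta$, because the slope of a Green function is at most one. The maximum principle then gives $0\le G_S-G_P\le\delta$ everywhere. Hence

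$$\mathcal D(S)\ge\mathcal D(P)-C\kappa^2\delta.\tag{24}$$

Insert (18), and combine the two lower bounds on $\mathcal D(S)$ with weights $Z_1^2/Z_c^2$ and $1-Z_1^2/Z_c^2$:

$$\mathcal D(S)\ge\frac{Z_1^2}2|P|+\Big(1-\frac{Z_1^2}{Z_c^2}\Big)c\theta N-C\kappa^2\delta.$$

Applying (b) to the first time step and (a) to each block of $P$ gives

$$\langle\mathrm e^{ZX_P}\rangle\le C_\delta N^{3/2}\,\mathrm e^{Z_1^2|P|/2}.\tag{25}$$

There are finitely many sets $P$. For small $\delta/\tau$ and $\eta$, the second part of (23) is therefore exponentially small in $N$. We have proved

$$k(0)\simeq\mathrm e^\Phi Q\qquad(0\le\nu<\nu_c).\tag{26}$$

*3.3.4. Averaging over the period.* For circular polarization $k(t)$ is constant, so let $\xi<1$. Expand (6) in $Z>0$ and insert

$$\frac1r=\frac2{\sqrt\pi}\int_0^\infty\mathrm e^{-\lambda^2r^2}d\lambda.$$

Each configuration $\Lambda=\{s_i,\lambda_i\}$ gives a Gaussian integral. Its covariance $G_\Lambda$ is the Green function of $-d^2/ds^2+2\sum_i\lambda_i^2\delta(s-s_i)$. By the maximum principle, $G_P\le G_\Lambda\le G_0$ whenever $P$ contains all the $s_i$. Thus

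$$k(0)=\int d\mu(\Lambda)\,\mathrm e^{\Phi_\Lambda},\qquad\bar k=\int d\mu(\Lambda)\,\mathrm e^{a_\Lambda}I_0\Big(\sqrt{b_\Lambda^+b_\Lambda^-}\Big),\tag{27}$$

where the subscript $\Lambda$ stands for $G_\Lambda$. The measure $\mu$ is positive and independent of the field.

Consider the probability distribution $\mathrm e^{\Phi_\Lambda}d\mu/k(0)$. The variable $\Delta=\Phi-\Phi_\Lambda$ is proportional to $F^2$ and satisfies $0\le b-b_\Lambda^\pm\le2\Delta$.

The mean of $\mathrm e^{\gamma\Delta}$ is the ratio of the values of $k(0)\mathrm e^{-\Phi}$ at the amplitudes $F\sqrt{1-\gamma}$ and $F$. For a small fixed $\gamma>0$ both amplitudes are covered by (26), so this mean is at most a power of $N$. By Markov's inequality, $\Delta\le C\ln N$ except with probability $1/N$.

The ratio $\bar k/k(0)$ is the mean of

$$I_0\Big(\sqrt{b_\Lambda^+b_\Lambda^-}\Big)\,\mathrm e^{-(b_\Lambda^++b_\Lambda^-)/2}\le1.$$

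Since $b$ is proportional to $N$, this quantity equals $\mathrm e^{-b}I_0(b)[1+O(\ln^2N/N)]$ when $\Delta\le C\ln N$. The exceptional configurations contribute at most $1/N$, whereas $\mathrm e^{-b}I_0(b)$ is of order $N^{-1/2}$. Together with (26), this proves (19) for attractive centres.

*3.3.5. Repulsive centres.* The inequality $1/r\ge1/R-(r-R)/R^2$ gives $W\ge-C-Y_+$. Here $Y_+$ is defined like $Y$, with only the positive part of $r-R$ retained. We need its exponential moments under $\bar{\mathsf P}$.

Inserting a factor $\mathrm e^{\lambda r^2(s)}$ with $0<2\lambda\sigma^2<1$ into the Gaussian average replaces $G_0$ by a pointwise larger kernel. Because $\sqrt{b^+b^-}\le(b^++b^-)/2$ and $\mathrm e^{-b}I_0(b)$ decreases with $b$, it follows that

$$\bar{\mathsf E}\,\mathrm e^{\lambda r^2}\le\mathsf E\,\mathrm e^{\lambda r^2}=(1-2\lambda\sigma^2)^{-3/2}\exp\frac{\lambda R^2}{1-2\lambda\sigma^2}.$$

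Markov's inequality with $1-2\lambda\sigma^2=R/(R+\zeta\sigma)$ gives

$$\bar{\mathsf P}(r-R>\zeta\sigma)\le(1+\zeta\sigma/R)^{3/2}\,\mathrm e^{-\zeta^2/2}.$$

For $d>1/\kappa^2$ the ratio $\sigma/R$ is bounded. Jensen's inequality then bounds every exponential moment of $Y_+$, as before.

The analytic functions $\bar{\mathsf E}\,\mathrm e^{\nu W}$ are therefore locally uniformly bounded in the half-plane $\mathrm{Re}\,\nu<\nu_c$. They converge on the interval $0<\nu<\nu_c$, and so by Vitali's theorem they converge throughout the half-plane. This completes the proof of (19).

### 3.4. Emission above the critical charge

For $Z>Z_c$ the exponent changes:

$$\ln\bar k=\Phi+\max_{0\le q\le\tau}\big[Z^2q-\mathcal D(q)\big]+o(N).\tag{28}$$

The added term is positive and proportional to $N$, so the condition $\nu<\nu_c$ in (19) cannot be extended to any larger value of $\nu_c$.

For the upper bound, use $\bar k\le k(0)$ and

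$$X\le X'+\int\frac{ds}{\eta R+1/\kappa}.$$

The last term contributes only a power of $N$. Apply (24) and (25), which hold for any $Z_1>Z$, to all terms of (23). Then use (16) and let $\delta\to0$, $\eta\to0$ and $Z_1\to Z$.

For the lower bound, keep in (27) only the configurations with all $s_i$ in $P=[-q,q]$. Their total $\mu$-measure is $\langle\mathrm e^{ZX_P}\rangle$, and they satisfy $G_\Lambda\ge G_P$. Since $P$ is symmetric, $b^+_{G_P}=b^-_{G_P}$. Hence

$$\bar k\ge cN^{-1/2}\,\mathrm e^{\Phi-\mathcal D(q)}\,\langle\mathrm e^{ZX_P}\rangle.$$

Retaining only the hydrogenic ground state in the propagation from $-q$ to $q$ gives $\langle\mathrm e^{ZX_P}\rangle\ge cN^{-3/2}\mathrm e^{Z^2q}$. This proves (28).

### 3.5. The transition to direct tunnelling

At higher fields the slope of $\ln L$ varies over the relevant energies. We take $L$ in the semiclassical form

$$L(\varepsilon)=A(\varepsilon/n)\,\mathrm e^{-n\Psi(\varepsilon/n)},\qquad\tau_2(\varepsilon)=\tfrac12\Psi'(\varepsilon/n),$$

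and let $n\to\infty$ with $F^2/n$, $Z/F$, $\omega$ and $\xi$ fixed. The function $A$ is assumed positive, bounded and continuous. The function $\Psi$ is assumed convex and twice continuously differentiable. Convexity means that the tunnelling time falls as the tunnelling level is lowered, as found in [4].

Let $\tau>0$ and $\varepsilon_m$ solve the saddle point equations of [4],

$$\tau=\tau_2(\varepsilon_m),\qquad\varepsilon_m=-\kappa^2(\tau)/2,$$

and suppose that $\nu<\nu_c$ at this $\tau$.

Consider the probability distribution $\mathrm e^{-2\tau\varepsilon}\rho(d\varepsilon)/K(\tau)$ and the variable $v=(\varepsilon-\varepsilon_m)/\sqrt n$. The mean of $\mathrm e^{-2zv}$ is

$$\mathrm e^{2z\varepsilon_m/\sqrt n}\,\frac{K(\tau+z/\sqrt n)}{K(\tau)}\longrightarrow\exp\frac{z^2\Phi''}{2n}.$$

Here we have used the locally uniform result (19). The linear term cancels because $\Phi'=-2\varepsilon_m$, and the logarithm of the prefactor changes only by $O(\ln n/\sqrt n)$.

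Convergence of generating functions near $z=0$ implies convergence in distribution [14]. Thus $v$ becomes Gaussian, with zero mean and variance $\Phi''/4n$.

The function $L(\varepsilon)\mathrm e^{2\tau\varepsilon}$, divided by its value at $\varepsilon_m$, is uniformly bounded by the convexity of $\Psi$. It tends to $\exp(-\Psi''v^2/2)$ uniformly on bounded intervals of $v$. Averaging it over the Gaussian law gives the complete rate:

$$\boxed{\ e(E)\simeq\frac{L(\varepsilon_m)\,\mathrm e^{2\tau\varepsilon_m}}{(4\pi\tau)^{3/2}}\ \frac{\mathrm e^aI_0(b)\,Q}{\sqrt{1+\tfrac12\tau_2'(\varepsilon_m)\,\Phi''(\tau)}}\ }\tag{29}$$

For $\tau_2'=0$ this reduces to phonon-assisted tunnelling. The case $\tau_2'\Phi''\gg1$ describes direct tunnelling from a narrow level.

## 4. Results and discussion

### 4.1. The quasi-static limit

For $\omega\to0$ and linear polarization, $a=b=F^2\tau^3/6$, $\kappa=F\tau$ and $j=\ln2$. Hence

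$$Q=\Gamma^2(1-\nu)\,(4F^2\tau^3)^{2\nu}.$$

The second factor is the static charge correction of [4]. The first contains the remaining dependence on the charge, to all orders. In a strictly static field $k(t)=k(0)$, and $\mathrm e^aI_0(b)$ is replaced by $\mathrm e^\Phi$.

As a check of the normalization, take $Z=0$, a static field and $\tau_2'\Phi''\gg1$. Equation (29) becomes

$$e(E)=\frac F{8\pi^2\kappa^2}\,\mathrm e^{-2\kappa^3/3F}\int L\,d\varepsilon.$$

For a zero-range well, $\int L\,d\varepsilon=4\pi^2\kappa$. This reproduces the known prefactor $F/2\kappa$, equation (66) of [4].

For a static field, and for circular polarization at any frequency, the contribution of a gap depends only on its length. Convexity of $\Phi$ then gives

$$\mathcal D(q)=\Phi(\tau)-2\Phi\Big(\frac{\tau-q}2\Big)\ge\frac q\tau\,\Phi(\tau),$$

with equality at $q=\tau$. In both cases, therefore, $Z_c^2=\Phi/\tau$.

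In the static case $\nu_c=1/\sqrt3$, so the condition for (19) is $|\varepsilon_m|>3\,\mathrm{Ryd}^*$. At lower fields the exponent (28) equals $2\tau\,\mathrm{Ryd}^*$, which describes thermal excitation into the shallow hydrogenic level.

### 4.2. The high-frequency limit

For linear polarization and any frequency, $\kappa/R$ is the derivative of

$$\ln\frac{\sinh[\omega(\tau+s)/2]}{\sinh[\omega(\tau-s)/2]}.$$

Thus $j=\ln(2\sinh u/u)$, and (19) reduces to (2). The time that governs the Coulomb factor is $\sinh(\omega\tau_2)/\omega$. It differs from both times in (1).

The critical charge at $u\gg1$ follows from (15) and (17). For linear polarization and $\omega(\tau-q)\ge\ln u$, we have $R(q)\simeq\kappa/\omega$. Then $\mathcal D(q)/q$ is asymptotically at least $\kappa^2/[\omega^2q(\tau-q)]$, whose minimum $4\kappa^2/u^2$ is attained at $q=\tau/2$. At that point the integral in (15) is negligible.

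For the remaining values of $q$, the monotonicity of $\mathcal D$ gives the larger lower bound $\mathcal D/q\ge c\kappa^2/(u\ln u)$. For circular polarization, $\nu_c^2=\Phi/\tau\Phi'$. Hence, as $\omega\tau_2\to\infty$,

$$\nu_c\simeq\frac2{\omega\tau_2}\quad\text{(linear)},\qquad\nu_c\simeq\frac1{\sqrt{2\omega\tau_2}}\quad\text{(circular)}.\tag{30}$$

In the linear case the competing path leaves the centre and then returns to it. This corresponds to a photon-assisted transition into the shallow level. Equation (30) also shows that the limit $\omega\tau_2\to\infty$ cannot be taken in (19) at fixed $\nu>0$.

Two further consequences for phonon-assisted tunnelling hold at finite field strength.

First, for a neutral centre (10) gives $\ln[e(E)/e(0)]=a+b^2/4+\dots$. For linear polarization, the initial slope against $E^2$ is therefore smaller than that of (1) by the factor $a/(a+b)$. This factor is $1/2$ for $\omega\tau_2\ll1$ and approximately $1/\omega\tau_2$ for $\omega\tau_2\gg1$. Fitting (1) to quasi-static data with a small exponent thus underestimates $\tau_2$ by a factor of up to $2^{1/3}$.

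Second, at fixed intensity $F^2(1+\xi^2)$ the quantities $a_\Lambda$ in (27) do not depend on $\xi$, while $b_\Lambda^\pm$ decrease with it. For neutral and attractive centres the rate therefore falls monotonically from linear to circular polarization. For a neutral centre the ratio of the two rates is exactly $I_0(b)$, with $b$ taken for linear polarization.

### 4.3. Range of validity

The results are derived within the model of section 2.1. Band degeneracy, magnetic fields and the scattering of the band carrier by the central cell are not included. Central-cell scattering would shift the shallow levels, and with them the value of $\nu_c$ and the factor $\Gamma^2(1-\nu)$.

The quantity calculated is the rate of leaving the deep level. Above the critical charge the carrier passes through a shallow state, and the observed photoconductivity also depends on its recapture. This kinetic problem, which underlies the Poole–Frenkel regime, is not treated here.

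Equations (19), (28) and (29) are asymptotic. We have not obtained numerical error bounds for $N$ of order one, nor the prefactor for $\nu\ge\nu_c$.

## 5. Summary

The theory of phonon-assisted tunnelling in high-frequency fields has been extended from the exponent for a neutral centre to the full emission rate for a charged one. Equation (29) gives this rate for any frequency and ellipticity and for either sign of the charge, through the crossover to direct tunnelling. The Coulomb tail enters through the single factor $Q$ of equation (19).

For phonon-assisted tunnelling from attractive centres, this description ends at the critical charge (17), beyond which the exponent is given by (28). The critical value of $\sqrt{\mathrm{Ryd}^*/|\varepsilon_m|}$ is $1/\sqrt3$ in a static field. At high frequencies it falls as $2/\omega\tau_2$ for linear polarization and as $(2\omega\tau_2)^{-1/2}$ for circular polarization.
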